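# An exact law for the first-passage exponents of the one-dimensional Fokker-Planck equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact relation between the coefficients of a one-dimensional Fokker-Planck equation and the shape of its first-passage (FP) and first-return (FR) distributions. Three quadratures of the drift and diffusion terms define a position-dependent exponent. At every time, the logarithmic slope of the FR distribution is a weighted harmonic mean of this spatial exponent and of a boundary value. A mean of the same kind governs the dependence of the FP distribution on the departure point. If the spatial exponent lies between two positive numbers in a region next to the target, so does the slope, up to an explicit exponentially small error that does not depend on the rest of the domain. The FP distribution is then enclosed between two generalized Lévy-Smirnov laws with optimal constants. We also bound the deviation from a power law in a finite time window. The exponents $-3/2$ and $-2$ follow as special cases, with error estimates. For noisy voter models we obtain the crossover between power laws, and show that the critical slope is not a constant but drifts logarithmically toward $-1$.

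## I. Introduction

The first-passage (FP) time of a stochastic variable is the time it takes to reach a given target. When the variable starts next to the target, one speaks of the first-return (FR) time. The distributions of these times describe reactions, neuronal avalanches and consensus formation [1]. They are usually summarized by an exponent, read as a slope in a doubly logarithmic plot over a limited range of times.

Artime, Khalil, Toral and San Miguel [2] asked which exponents the one-dimensional (1D) Fokker-Planck equation produces in a finite domain. By a WKB approximation they found the Lévy-Smirnov law, with exponent $-3/2$, for regular coefficients. They found $-2$ near a point where the diffusion term vanishes linearly. Their simulations also showed crossovers, and a slope close to $-1.3$ at the critical point of the Kirman model. The approximation has no error control and does not account for this last value.

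Other work answers parts of the question. Bessel processes are solvable and have continuously varying exponents [3–5], and they have been used to approximate herding models [6]. Krein's theory of strings gives limiting exponents for regularly varying coefficients [7–9], but not the slope at a given time. Two-sided estimates of FP densities are available for Bessel processes and for some manifolds [10,11]. They hold up to multiplicative constants, which leaves the slope undetermined. Comparison with Brownian motion [12] gives bounds that separate exponentially in time. Approximations covering short and long times have been built from the logarithmic derivative of the FP density [13]. Finally, the inequalities of Cheeger and Yau [14] and of Li and Yau [15] control heat kernels sharply, but from one side and under a curvature condition.

In this work we show that the slope obeys an exact averaging law, valid at all times and in finite domains. From it, and from the identities behind it, we obtain sharp bounds on both sides, together with error estimates for intermediate power laws. We borrow the logarithmic derivative from Refs. [13,15], and the use of the maximum principle from Refs. [14,15]. To our knowledge, the averaging law and the resulting bounds are new.

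The paper is organized as follows. Section II introduces the spatial exponent. Section III gives the general results, and Sec. IV applies them to voter models. Section V contains the conclusions. The proofs are completed in Appendixes A–E.

## II. From the 1D Fokker-Planck equation to a spatial exponent

Consider
$$
\partial_t p=-\partial_x[A(x)p]+\tfrac12\partial_x^2[B(x)p],\qquad x_f<x<x_* ,
\tag{1}
$$
with the target at $x_f$. In the open interval, $A$ is continuous and $B$ is positive and continuously differentiable. The far end $x_*$ is an absorbing or a reflecting wall. Singular or infinite ends are understood as limits of such walls. Let $f(x_0,t)$ be the FP density from $x_0$ to $x_f$.

With primes denoting $x$ derivatives, define
$$
s(x)=\int_{x_f}^x e^{-\int^{x_1}2A/B}\,dx_1,\qquad
V(x)=\int_{x_f}^x\frac{2s^2}{Bs'}\,dx_1,\qquad
\mu(x)=\int_{x_f}^x\frac{Vs'}{s^2}\,dx_1 .
\tag{2}
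$$
These integrals converge precisely when the target can be reached [16]. Here $s$ is the scale function, and $\mu(x)$ is the mean duration of a direct transition path between $x_f$ and $x$ [17]. We use $\mu$ as the coordinate, and write $\mu_0=\mu(x_0)$ and $\mu_*=\mu(x_*)$.

The density solves the backward equation $\partial_tf=\frac12Bf''+Af'$. For $u=f/s$ this becomes $\partial_tu=\partial_V(V\partial_\mu u)$, that is,
$$
\partial_tu=D(\mu)\,\partial_\mu^2u+\partial_\mu u,\qquad D=\frac{V}{\partial_\mu V}=\tfrac12B\mu'^2 .
\tag{3}
$$
The whole model is thus encoded in one function $D$. Its derivative is
$$
\kappa=\frac{dD}{d\mu}=2-\mu'\left(2A-\frac{B'}2+\frac{2Bs'}{s}\right),
\tag{4}
$$
and we call $1/\kappa$ the **spatial exponent**. It equals $3/2$ for the Brownian walker.

We assume throughout that $\kappa$ stays between two positive constants in some neighborhood of the target. Section III shows that this holds at regular points and at absorbing points of power type. Elsewhere $\kappa$ may have either sign.

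The FR distribution is $\nu(t)=\lim_{x_0\to x_f}f(x_0,t)/s(x_0)$, and its **slope** is $\gamma(t)=-t\,d\ln\nu/dt$. A power law $t^{-\gamma}$ therefore has slope $\gamma$. The return to an interior point is a positive combination of two one-sided problems, so its slope lies between theirs.

Put $v=-\partial_\mu u$. Appendix A shows that $v>0$, that $u(0,t)=\nu(t)$, and that $v(0,t)=-d\nu/dt$. The single function
$$
\Gamma(\mu,t)=\frac{t\,v(\mu,t)}{u(\mu,t)}
\tag{5}
$$
then describes both distributions:
$$
\gamma(t)=\Gamma(0,t),\qquad
f(x_0,t)=s(x_0)\,\nu(t)\exp\left[-\frac1t\int_0^{\mu_0}\Gamma(\mu,t)\,d\mu\right].
\tag{6}
$$

## III. General features of the first-passage exponents

### The averaging law

Let $\mathcal A=\partial_\mu D\partial_\mu+\partial_\mu$. Differentiating Eq. (3) gives $\partial_tv=\mathcal Av$. It follows that
$$
(\partial_t-\mathcal A)\,u=\kappa v,\qquad(\partial_t-\mathcal A)\,(tv)=v .
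\tag{7}
$$
The denominator and numerator of Eq. (5) solve the same equation, with sources that differ only by the factor $\kappa$.

To exploit this, choose an interior point or a regular far wall, with coordinate $\mu=T$. Consider the auxiliary diffusion with generator $\mathcal A$, killed at $T$. Let $K_r(\mu,d\mu_1)$ be its transition kernel and $g_\mu(dr)$ the law of its killing time. Define the nonnegative weights
$$
P_{\mu,t}(d\mu_1)=\frac{\int_0^tK_r(\mu,d\mu_1)\,v(\mu_1,t-r)\,dr}{t\,v(\mu,t)},\qquad
Q_{\mu,t}(dr)=\frac{(t-r)\,v(T,t-r)}{t\,v(\mu,t)}\,g_\mu(dr).
\tag{8}
$$

**Result 1.** *For all $0\le\mu<T$ and $t>0$, the masses of $P_{\mu,t}$ and $Q_{\mu,t}$ add up to one, and*
$$
\boxed{\ \frac1{\Gamma(\mu,t)}=\int_0^T\kappa(\mu_1)\,P_{\mu,t}(d\mu_1)+\int_0^t\frac{Q_{\mu,t}(dr)}{\Gamma(T,t-r)}\ }
\tag{9}
$$

The proof is in Appendix B. When $T=\mu_*$, the boundary condition fixes the last integrand:
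$$
\frac1{\Gamma(\mu_*,t)}=0\quad\text{(absorbing wall)},\qquad
\frac1{\Gamma(\mu_*,t)}=\frac{V(x_*)}{s(x_*)\,t}\quad\text{(reflecting wall)}.
\tag{10}
$$
The second expression follows from $Vv=f-s\,\partial_sf$.

At $\mu=0$, Eq. (9) says that the FR slope is a harmonic mean of the spatial exponent and of a wall value. An absorbing wall steepens the decay. A reflecting wall with large $V/s$ flattens it, which is the mechanism of a plateau. The weights depend on the solution, so Eq. (9) is not a closed formula. Its use comes from their positivity and normalization.

For instance, suppose that the far end is absorbing and that $\kappa\le1/\gamma_-$ everywhere, with $\gamma_->0$. Then $\gamma(t)\ge\gamma_-$ at all times. This extends to limits of absorbing walls, because $\nu$ increases to its limit as the wall recedes, and the monotonicity of $t^{\gamma_-}\nu(t)$ is preserved.

### Sharp bounds

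Suppose now that
$$
0<\gamma_-\le\frac1{\kappa(\mu)}\le\gamma_+<\infty\qquad\text{for }0<\mu<T ,
\tag{11}
$$
where $T\le\mu_*$. Nothing more is assumed about the coefficients or the wall beyond $T$. Below, $c$ and $C$ are positive constants that depend only on $\gamma_\pm$.

**Result 2.** *Let $\epsilon=2^{1+\gamma_-}\exp[-\gamma_-(T-2\mu)/2t]$. Wherever $\epsilon<1$,*
$$
(1-\epsilon)\,\gamma_-\le\Gamma(\mu,t)\le\frac{\gamma_+}{1-\epsilon}.
\tag{12}
$$
*Moreover, let $\mathcal Z(p)=\int_0^{T/4}e^{-p\mu}\,dV(\mu)$. For $\mu_0\le T/4$ and $t\le T/C$,*
$$
\left(1-Ce^{-cT/t}\right)\frac{s(x_0)\,e^{-\gamma_+\mu_0/t}}{\mathcal Z(\gamma_-/t)}
\le f(x_0,t)\le
\left(1+Ce^{-cT/t}\right)\frac{s(x_0)\,e^{-\gamma_-\mu_0/t}}{\mathcal Z(\gamma_+/t)} .
\tag{13}
$$

The proof is in Appendix C. If $T=\infty$ the errors vanish, and $\gamma_-\le\gamma(t)\le\gamma_+$ for every $t$.

The constants $\gamma_\pm$ cannot be improved. For $D=\mu/\gamma$ with $\gamma>1$, which is a Bessel process, all the inequalities become equalities. In particular, for $A=0$ and $B=2$ we have $s=x$, $V=x^3/3$ and $\mu=x^2/6$. Both sides of Eq. (13) then equal $x_0(4\pi t^3)^{-1/2}e^{-x_0^2/4t}$, the Lévy-Smirnov law.

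### Power laws in finite time windows

A crossover occurs when $\kappa$ takes different values at different distances from the target. The next result shows that, at time $t$, the slope is determined by the values of $\kappa$ at $\mu\lesssim t$.

**Result 3.** *Under Eq. (11), for $t\le T/C$ and any constant $\bar\kappa$,*
$$
\left|\frac1{\gamma(t)}-\bar\kappa\right|\le\frac Ct\int_0^{T/4}|\kappa(\mu)-\bar\kappa|\,e^{-\gamma_-\mu/2t}\,d\mu+C(1+|\bar\kappa|)\,e^{-cT/t}.
\tag{14}
$$
*If also $t\ge4\mu_0$, the slope of the FP distribution satisfies*
$$
\left|-t\,\partial_t\ln f(x_0,t)-\gamma(t)\right|\le C\mu_0/t .
\tag{15}
$$

The proof is in Appendix D. Suppose, for example, that $\kappa$ is within $\delta$ of a positive constant $\bar\kappa$ for $T_0<\mu<T$. Then the FP slope is $1/\bar\kappa$, with an error of order
$$
\delta+\frac{T_0+\mu_0}{t}+e^{-cT/t}.
$$
This specifies the exponent, the window in which it appears, and its accuracy.

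### Case of a regular target

Reference [2] works with the coordinate $y=\int_{x_f}^x\sqrt{2/B}\,dx_1$ and the Liouville-Green potential
$$
\Delta=\frac{16(A^2+A'B-AB')+3B'^2-4BB''}{32B}.
$$
Assume that the coefficients are smooth up to the target and that $B(x_f)>0$. The function $h=(\partial_yV)^{1/2}$ is the solution of $\partial_y^2h=\Delta h$ that vanishes at $y=0$. Since $\partial_y\mu=V/h^2$ and $\kappa=2\partial_y^2\mu$, we have $\kappa=2-4V\partial_yh/h^3$. Differentiating $h^3(\kappa-2/3)$ gives $-4Vh\Delta$, so
$$
\kappa(y)=\frac23-\frac4{h^3(y)}\int_0^yhV\Delta\,dy_1 .
\tag{16}
$$

If $|\Delta|\le\Delta_*$, then $h\propto y\,[1+O(\Delta_*y^2)]$ for $\Delta_*y^2\le1$. Hence $\kappa=2/3+O(\Delta_*\mu)$ there, and Result 3 gives
$$
\gamma(t)=\tfrac32+O(\Delta_*t)+O(e^{-c\mu_*/t}),\qquad t\le\min(\mu_*,1/\Delta_*)/C .
\tag{17}
$$
This is the exponent of Ref. [2], now with an error bound. Equation (16) also gives a statement that needs no smallness. If $\Delta\ge0$ and the far end is absorbing, then $\gamma(t)\ge3/2$ at all times.

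### Case of an absorbing target

Let $z=x-x_f$, and suppose that $zB'/B\to a<2$ and $2zA/B\to\beta<1$ as $z\to0$. Then $zs'/s\to1-\beta$ and $zV'/V\to3-a-\beta$. Equation (4) gives
$$
\frac1{\kappa(0^+)}=1+\frac{1-\beta}{2-a}.
\tag{18}
$$
This is the Bessel exponent [3–5]. Results 2 and 3 control the corrections to it for general coefficients in a finite domain.

For $a=1$ the exponent is $2-\beta$. A simple pole of $\Delta$ is therefore not sufficient for the exponent $-2$, as was proposed in Ref. [2]. When $B$ vanishes linearly, the drift must also vanish at the target.

## IV. Family of voter models

We consider the return to the consensus state $x=1$ of a system of $N$ agents, and put $z=1-x$.

### The voter model

Here $A=0$ and $B=z(2-z)/2N$, and both ends are absorbing. We have $s=z$ and $V=-4N[z+2\ln(1-z/2)]$. Equation (4) becomes
$$
\kappa=\frac12-\sum_{n\ge2}\frac{(n-1)(z/2)^n}{(n+1)(n+2)} .
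\tag{19}
$$
Since $\kappa\le1/2$, the slope is **at least 2 at all times**. The term linear in $z$ is absent and $\mu\simeq Nz$, so Result 3 gives $\gamma(t)=2+O(t^2/N^2)$ for $t\le N/C$.

This case offers a check of Eq. (9). For $D=\mu/2$, the weight $P_{0,t}$ has second moment $t^2/10$. Using this weight with $\kappa\simeq1/2-\mu^2/48N^2$ gives $\gamma\simeq2+t^2/120N^2$. On the other hand, the Gegenbauer expansion gives
$$
\nu\propto\sum_{l\ge1}(2l+1)\,l(l+1)\,e^{-l(l+1)\theta}=\theta^{-2}-\tfrac1{15}+O(\theta),\qquad\theta=t/4N .
$$
Its slope has the same correction.

### Noisy voter models

In the variable $z$, the two-parameter family of Ref. [2] reads
$$
B=\frac{b(z)}N,\qquad b=q+(1-q)z\left(1-\frac z2\right),\qquad A=\frac\beta2\frac{dB}{dz},\qquad\beta=\frac{Nqk}{1-q}.
\tag{20}
$$
The model with global noise has $k=0$, and the Kirman model has $k=1$. The steady state is proportional to $b^{\beta-1}$, so the critical point is $\beta=1$. We take $0<q\le1/2$ and fix $\beta\ge0$. Error constants below depend on $\beta$ only.

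Let $\alpha=|1-\beta|$ and $\xi=\frac12\ln(b/q)$. Appendix E shows that $\kappa=\kappa_\alpha(\xi)+O(z)$ for $z\le1/2$, where
$$
\kappa_\alpha(\xi)=2-2(1+2\alpha\coth\alpha\xi)\int_0^\xi e^{2(\xi_1-\xi)}\frac{\sinh^2\alpha\xi_1}{\sinh^2\alpha\xi}\,d\xi_1 .
\tag{21}
$$
The case $\alpha=0$ is understood as a limit. The exponent $1/\kappa_\alpha$ goes from $3/2$ to $1+\alpha$ and stays between these values. Result 3 turns this crossover in space into a crossover in time, summarized in Table I.

| Range of times | Case | FR slope $\gamma(t)$ |
|---|---|---|
| $t\le Nq/C$ | any $\beta$ | $3/2+O(\tau)$ |
| $2Nq\le t\le N/C$ | $\beta\ne1$ | $1+\alpha+O(\tau^{-\min(\alpha,1)}\ln\tau)+O(t/N)$ |
| $2Nq\le t\le N/C$ | $\beta=1$ | $1+2/\ln\tau+O(1/\ln^2\tau)+O(t/N)$ |

*Table I. Slope of the return distribution to consensus, with $\tau=t/Nq$. The errors are uniform in $N$ and $q$, for either type of far wall.*

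### Inferring the phase from the slope

For small $\beta$, the intermediate slope $2-\beta$ is close to the value 2 reported in Ref. [2] for the bimodal phase. In the unimodal phase it is $\beta$. The value $3/2$ belongs to the earlier regime $t\lesssim Nq$. The values $\beta$ and $2-\beta$ give the same function $\kappa_\alpha$, so an intermediate slope below 2 does not by itself identify the phase.

At the critical point there is no constant intermediate exponent. The slope drifts toward 1 with the logarithmic correction familiar from planar Brownian motion [18]. Equation (21) becomes
$$
\kappa_0(\xi)=2-\left(1+\frac2\xi\right)\left(1-\frac1\xi+\frac{1-e^{-2\xi}}{2\xi^2}\right).
\tag{22}
$$
It gives $1/\kappa_0\simeq1.42$, $1.33$ and $1.26$ at $\xi=1$, $2$ and $3$. For $N=200$, the size simulated in Ref. [2], $\xi$ reaches about $2.3$. Moreover, $Nq\simeq1$ at criticality, so the leading slope at a given time does not depend on $N$.

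Both facts agree with the reported slope of about $-1.3$. This comparison is an interpretation, since our results concern Eq. (1) and those simulations concern the discrete model.

## V. Discussion, conclusions, and future perspectives

The exponent of a 1D first-return distribution is a harmonic mean of a local quantity that can be computed from the drift and diffusion terms, together with a boundary value. This holds exactly and at every time. It replaces the division into a random-walk class and a voter class by a single law, which also covers other exponents and the crossovers between them. The associated bounds are attained by Bessel processes, and the effect of distant boundaries is exponentially small in $T/t$.

The two-sided bounds require $\kappa$ to be positive and bounded in the region explored. Where it changes sign, as it can for rapidly oscillating drifts, Eq. (9) remains valid but is less informative. An analogue for birth-death chains would allow a direct comparison with agent-based simulations. Higher dimensions require a new idea, because the positivity of the weights rests on the monotonicity of $u$.

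## Appendix A: Positivity and behavior at the target

Let $dm=2\,dx/(Bs')$, so that $\partial_tf=\partial_m\partial_sf$. Reachability means that $\int s\,dm$ converges at $x_f$. By dominated convergence, both $V/s$ and $s(x)\,m(x,x_1)$ tend to zero as $x\to x_f$, for fixed $x_1$. Define
$$
U=Vu,\qquad J=Vv=f-s\,\partial_sf,\qquad\mathcal L=\partial_\mu D\partial_\mu-\partial_\mu .
$$
For any function $n$ we have $\mathcal L(Vn)=V\mathcal An$. The operator $\mathcal L$ has no term of order zero.

To remove the singularity at $\mu=t=0$, take a smooth probability density $\chi$ supported in $(0,\delta)$. A subscript $\delta$ denotes convolution with $\chi$ in time. The function $f_\delta$ and its time derivative are bounded. It vanishes at $t=0$, and it tends uniformly to $\chi$ as $x\to x_f$. The backward equation bounds $|\partial_sf_\delta|$ by a constant times $1+m(x,x_1)$. Hence $U_\delta$ and $J_\delta$ are continuous up to $\mu=0$, with
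$$
U_\delta(0,t)=0,\qquad J_\delta(0,t)=\chi(t),\qquad U_\delta(\mu,0)=J_\delta(\mu,0)=0 .
\tag{A1}
$$

At a reflecting wall $J_\delta=f_\delta\ge0$. At an absorbing wall $J_\delta=-s\,\partial_sf_\delta\ge0$. Since $\partial_tJ_\delta=\mathcal LJ_\delta$, the weak maximum principle [19] gives $J_\delta\ge0$. This principle needs only interior regularity and continuity up to the boundary. Thus $u$ is nonincreasing in $\mu$, a property preserved under limits of walls.

Integrating $\partial_\mu J=-(\partial_\mu V)\,\partial_tu$ with Eq. (A1), and letting $\delta\to0$, gives
$$
\int_0^tJ(\mu,r)\,dr+\int_0^\mu u(\mu_1,t)\,dV(\mu_1)=1 .
\tag{A2}
$$
In particular, $\int_0^\infty J\,dr\le1$ and $Vu\le1$. By Eq. (A1), $J\,dt$ tends to a unit mass at $t=0$ as $\mu\to0$. So $J$ cannot vanish identically on an initial time interval, and the strong maximum principle gives $v>0$.

We also use the standard eigenfunction expansion [9,20]. Let $\varphi_\lambda$ solve $D\partial_\mu^2\varphi+\partial_\mu\varphi=-\lambda\varphi$ with $\varphi_\lambda(0)=1$. Let $\sigma$ be the spectral measure in $L^2(dV)$. The power series of $\varphi_\lambda$ in $\lambda$ is dominated term by term by that of $e^{\lambda\mu}$ (Ref. [9], Lemma 1), so
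$$
|\varphi_\lambda(\mu)-1|\le e^{\lambda\mu}-1 .
\tag{A3}
$$
Parseval's identity for the indicator of $(0,\mu)$ then gives $\sigma([0,0.4/\mu])\le4/V(\mu)$. Our assumption on $\kappa$ implies that $V$ exceeds a power of $\mu$ near zero. Hence $\sigma$ grows at most polynomially, and the expansion
$$
u(\mu,t)=\int e^{-\lambda t}\varphi_\lambda(\mu)\,\sigma(d\lambda)
\tag{A4}
$$
holds for all $t>0$.

Finally, $\partial_\mu\varphi_\lambda=-(\lambda/V)\int_0^\mu\varphi_\lambda\,dV$. By dominated convergence, $u$ and $v$ extend continuously to $\mu=0$ for $t>0$. Their values there are $\nu(t)=\int e^{-\lambda t}\sigma(d\lambda)$ and $-d\nu/dt$.

## Appendix B: Proof of the averaging law

We prove the two identities
$$
u(\mu,t)=\int_0^t\!dr\!\int K_r(\mu,d\mu_1)\,\kappa(\mu_1)\,v(\mu_1,t-r)+\int_0^tg_\mu(dr)\,u(T,t-r),
\tag{B1}
$$
$$
t\,v(\mu,t)=\int_0^t\!dr\!\int K_r(\mu,d\mu_1)\,v(\mu_1,t-r)+\int_0^tg_\mu(dr)\,(t-r)\,v(T,t-r).
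\tag{B2}
$$
After division by $t\,v(\mu,t)$, the first is Eq. (9) and the second is the normalization.

Let a hat denote the Laplace transform, with variable $p>0$. Equation (7) gives
$$
(p-\mathcal A)\hat u=\kappa\hat v,\qquad(p-\mathcal A)\widehat{tv}=\hat v .
$$
By Appendix A, $V\hat v\le1$. Also $V\hat v\to1$, $V\hat u\to0$ and $V\widehat{tv}\to0$ as $\mu\to0$.

We can write $\mathcal A=V^{-1}\partial_\mu DV\partial_\mu$. The auxiliary diffusion therefore has scale function $-1/V$ and speed measure $V\,d\mu$, and $\mu=0$ is an entrance boundary [16]. Its Green function with respect to the speed measure satisfies $G_p(\mu,\mu_1)\le1/V(\max(\mu,\mu_1))$. It follows that
$$
V(\mu)\,|G_p(\kappa\hat v)(\mu)|\le\sup_{(0,T)}|\kappa|\int_0^T\frac{V(\mu)}{V(\max(\mu,\mu_1))}\,d\mu_1\longrightarrow0\qquad(\mu\to0).
$$

Take the difference between the transforms of the two sides of Eq. (B1), and multiply it by $V$. The result solves $(p-\mathcal L)n=0$ and vanishes at both $0$ and $T$. It is zero by the maximum principle. The same argument with $\kappa$ replaced by 1 proves Eq. (B2). Inversion of the transforms gives both identities for $\mu>0$.

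To reach $\mu=0$, apply the Markov property at time $t/2$. The right sides then involve $u$ and $v$ only at times in $[t/2,t]$, where they are bounded and continuous on $[0,T]$. The process started at the entrance boundary reaches $\mu$ in a time that tends to zero with $\mu$. Both sides are therefore continuous at $\mu=0$, which completes the proof.

We will also need a bound on the kernel. As functions of $\mu_1$, both $G_p(0,\mu_1)$ and $\hat v(\mu_1)-\hat v(T)\hat g_{\mu_1}$ solve the homogeneous equation, vanish at $T$, and behave as $1/V$ at zero. They therefore coincide. The subtracted term is the transform of a nonnegative function, so
$$
K_r(0,d\mu_1)\le v(\mu_1,r)\,V(\mu_1)\,d\mu_1 .
\tag{B3}
$$

## Appendix C: Proof of the sharp bounds

It suffices to take $T$ in the interior, since the other cases follow by a limit. Put $\kappa_+=1/\gamma_-$ and $\kappa_-=1/\gamma_+$. Because $\ln V=\int d\mu/D$ diverges at zero, $D(0^+)=0$. Hence $\kappa_-\mu\le D\le\kappa_+\mu$.

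Fix a final time $t_1$. For $0\le t\le t_1$ define
$$
E(\mu,t)=\left(\frac{2t_1}{2t_1-t}\right)^{1+\gamma_-}\exp\left[\frac{\gamma_-\mu}{2t_1-t}-\frac{\gamma_-T}{2t_1}\right].
$$
This function increases in both variables and satisfies $E(T,t)\ge1$. At $t=t_1$ it equals $\epsilon$. With $w=\gamma_-/(2t_1-t)$ we have $\partial_\mu E=wE$ and
$$
\partial_tE=[\kappa_+\mu w^2+(1+\kappa_+)w]\,E\ \ge\ [Dw^2+(1+\kappa)w]\,E=\mathcal AE .
\tag{C1}
$$
We work in the region $E<1$, and may assume $E(0,t_1)<1$. For any smooth $\zeta$, Eq. (7) gives
$$
(\partial_t-\mathcal A)(\zeta u_\delta)=(\zeta\kappa+2D\partial_\mu\zeta)\,v_\delta+u_\delta\,(\partial_t-\mathcal A)\zeta .
\tag{C2}
$$

*Lower bound.* Let $F_1=\kappa_+tJ_\delta-(1-E)U_\delta$. By Eqs. (C1) and (C2),
$$
\frac{(\partial_t-\mathcal L)F_1}{V}=[\kappa_+-(1-E)\kappa+2DwE]\,v_\delta+u_\delta(\partial_t-\mathcal A)E\ \ge0 .
$$
By Eq. (A1), $F_1\ge0$ at $\mu=0$ and at $t=0$. It is also nonnegative on the curve $E=1$. The maximum principle gives $F_1\ge0$ throughout the region.

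*Upper bound.* Let $\zeta=1/(1-E)$ and $F_2=\zeta U_\delta-\kappa_-(t-\delta)J_\delta$. Since $(\partial_t-\mathcal A)\zeta\ge-2D\zeta^3(wE)^2$, we obtain
$$
\frac{(\partial_t-\mathcal L)F_2}{V}\ge(\zeta\kappa-\kappa_-)\,v_\delta+2D\zeta^2wE\,(v_\delta-\zeta wE\,u_\delta).
$$
Wherever $F_2<0$ we have $\zeta u_\delta<\kappa_-t_1v_\delta$. Also $wE\le\gamma_-/t_1$ and $\kappa_-\gamma_-\le1$. The right side is therefore nonnegative on the set $\{F_2<0\}$.

This set does not meet $t\le\delta$ or $\mu=0$. It also stays away from the curve $E=1$, where $\zeta U_\delta$ diverges for $t\ge\delta$. By the maximum principle it is empty.

Letting $\delta\to0$ in $F_1\ge0$ and $F_2\ge0$ at $t=t_1$ proves Eq. (12). The case $\mu=0$ follows by continuity.

*Amplitude.* Put $T_1=T/4$, and take $t\le T/C$ with $C$ large. For $\mu\le T_1$ and $r\le t$, Eq. (12) gives
$$
\gamma_-/2\le\Gamma(\mu,r)\le2\gamma_+ .
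\tag{C3}
$$
Hence $u(T_1,r)\le e^{-\gamma_-T_1/4r}u(T_1/2,r)$. We also have $Vu\le1$, and $V(T_1)\le2^{\gamma_+}V(T_1/2)$ because $D\ge\mu/\gamma_+$. It follows that $J(T_1,r)\le(C/r)\,e^{-\gamma_-T_1/4r}$. Equations (A2) and (6) now give
$$
\nu(t)\int_0^{T_1}\exp\left[-\frac1t\int_0^\mu\Gamma\,d\mu_1\right]dV(\mu)=1-O(e^{-cT/t}).
$$
By Eq. (12), the quantity $t^{-1}\int_0^\mu\Gamma\,d\mu_1$ lies between $\gamma_-\mu/t$ and $\gamma_+\mu/t$, up to an error $O(e^{-cT/t})$ that is uniform in $\mu\le T_1$. Inserting this in the last equation and in Eq. (6) proves Eq. (13).

## Appendix D: Proof of the window estimates

Apply Result 1 at $\mu=0$, with killing at $T_1=T/4$. For $r\le t$ and $\mu\le T_1$, Eqs. (6) and (C3) give
$$
v(\mu,r)\le\frac{2\gamma_+}{r}\left(\frac tr\right)^{2\gamma_+}\nu(t)\,e^{-\gamma_-\mu/2r},\qquad
t\,v(0,t)\ge\frac{\gamma_-}2\,\nu(t).
\tag{D1}
$$
Use Eq. (B3), split the time integral at $t/2$, and recall that $V\int_0^\infty v\,dr\le1$. This yields
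$$
\frac{P_{0,t}(d\mu)}{d\mu}\le\frac{V(\mu)\int_0^tv(\mu,r)\,v(\mu,t-r)\,dr}{t\,v(0,t)}
\le\frac{2\sup_{t/2\le r\le t}v(\mu,r)}{t\,v(0,t)}\le\frac Ct\,e^{-\gamma_-\mu/2t}.
$$
By Eq. (D1), the mass of $Q_{0,t}$ is at most
$$
\sup_{r\le t}\frac{r\,v(T_1,r)}{t\,v(0,t)}\le Ce^{-cT/t}.
$$
The value $1/\Gamma(T_1,\cdot)$ is at most $2/\gamma_-$. Subtracting $\bar\kappa$ from Eq. (9), and using the normalization, proves Eq. (14).

For $\mu_0\le t/4$, Eqs. (A3) and (A4) give
$$
\left|\partial_tu(\mu_0,t)-\frac{d\nu}{dt}\right|\le\mu_0\int\lambda^2e^{-3\lambda t/4}\,\sigma(d\lambda)\le\frac{C\mu_0}{t^2}\,\nu(t/2)\le\frac{C\mu_0}{t^2}\,\nu(t).
$$
The last step uses Eq. (C3). Together with $e^{-2\gamma_+\mu_0/t}\le u/\nu\le1$, this proves Eq. (15).

## Appendix E: The spatial exponent of the noisy voter models

For Eq. (20), $\partial_zs=b^{-\beta}$ and $\partial_zV=2Ns^2b^{\beta-1}$. Using $b$ as the variable, Eq. (4) reads
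$$
\kappa=2-\frac{2V}{\partial_bV}\left[\frac{2\,\partial_bs}{s}+\frac{\beta-1/2}{b}\right].
\tag{E1}
$$
We have $\partial_zb=(1-q)(1-z)$. For $z\le1/2$, replacing $1-z$ by 1 changes $s$, $V$ and their $b$ derivatives by factors $1+O(z)$. After this replacement,
$$
s\propto e^{(1-\beta)\xi}\sinh\alpha\xi,\qquad\partial_\xi V\propto e^{2\xi}\sinh^2\alpha\xi ,
$$
and Eq. (E1) becomes Eq. (21).

Write $\kappa_\alpha=2-2\omega$, where $\omega=R\eta$, $R=1+2\alpha\coth\alpha\xi$, and $\eta$ is the integral in Eq. (21). From $\partial_\xi\eta=1-(1+R)\eta$ and $\partial_\xi R=2\alpha^2-(R-1)^2/2$ we find
$$
\partial_\xi\omega=R\,(1-H\omega),\qquad H=\frac32+\frac{1-4\alpha^2}{2R^2},\qquad\omega(0^+)=\frac23 .
$$
The function $1/H$ moves monotonically from $2/3$ to $(1+2\alpha)/(2+2\alpha)$. Since $\omega$ always moves toward $1/H$, it cannot leave the interval between these two values. Hence $\kappa_\alpha$ lies between $2/3$ and $1/(1+\alpha)$.

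In particular, $R\eta$ and $\eta$ are bounded, and so are both terms of Eq. (E1). This proves $\kappa=\kappa_\alpha+O(z)$. Consequently Eq. (11) holds for $z\le z_1$, with $z_1$ and $\gamma_\pm$ depending only on $\beta$.

Write $\asymp$ for equality up to factors bounded in terms of $\beta$. In the region $z\le z_1$, the relation $\kappa=2\partial_y^2\mu$ gives $\mu\asymp y^2\asymp N(\sqrt b-\sqrt q)^2$. Therefore
$$
T\asymp N,\qquad e^{2\xi}\asymp1+\mu/Nq,\qquad z\le C(q+\mu/N).
$$
For $t\ge2Nq$, the $O(z)$ term thus contributes $O(t/N)$ to Eq. (14). The exponential term is of no larger order.

For $\alpha>0$, Eq. (21) gives $\kappa_\alpha=1/(1+\alpha)+O(e^{-2\alpha\xi})$. Integrating $(1+\mu/Nq)^{-\alpha}$ in Eq. (14) yields the second row of Table I.

For $\alpha=0$, Eq. (22) gives $\kappa_0=1-2/L+O(L^{-2})$, with $L=\ln(2+\mu/Nq)$. Choose $\bar\kappa=1-2/\ln\tau$. For $\mu\ge t/\sqrt\tau$ we have
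$$
|\kappa_0-\bar\kappa|\le C\,\frac{1+|\ln(\mu/t)|}{\ln^2\tau}.
$$
The range $\mu<t/\sqrt\tau$ contributes $O(\tau^{-1/2})$ to Eq. (14). This yields the third row.

The first row follows from Eq. (17), since $|\Delta|\le C/Nq$ and $\mu_*\ge cN$.
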